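\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\curl}{curl}

\title{On the Jerrard--Smets estimate for Schr\"odinger maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jerrard and Smets showed that an $H^3$ Schr\"odinger map from $T^1$ to $S^2$ is Lipschitz stable in $L^2$, up to
translations, within the class of all $H^{1/2}$ weak solutions. We give a short and self-contained proof of their
theorem. We build their relative energy on a sheared primitive of the smooth solution, so that solutions with
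different means are compared directly, without auxiliary solutions or any Cauchy theory. An orthogonality relation
then reduces the central pointwise estimate to a few lines.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns the Schr\"odinger map equation
\begin{equation}\label{eq:sm}
u_t = (u\times u_s)_s, \qquad u : I\times T^1\to S^2\subset\R^3.
\end{equation}
Here $I=(-T,T)$, $T^1=\R/2\pi\Z$, and the subscripts $t$ and $s$ denote partial derivatives. The equation makes
sense in distributions for maps in $L^\infty(I,H^{1/2}(T^1,S^2))$. A solution in this class is always identified
with its time-continuous representative (see Section \ref{sect:curves}). We write $\|\cdot\|_p$ for the norm of
$L^p(T^1)$.

\medskip

Our purpose is to give a simple proof of the main theorem of \cite{JeSm1}.

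\begin{thm}[Jerrard and Smets]\label{thm:main}
Suppose that $u\in\mathcal{C}(I,H^3(T^1,S^2))$ and $v\in L^\infty(I,H^{1/2}(T^1,S^2))$ both solve \eqref{eq:sm}.
Then there is a continuous $\sigma:I\to T^1$ for which
$$
\|v(t,\cdot)-u(t,\cdot+\sigma(t))\|_2\le C\,\|v(0,\cdot)-u(0,\cdot)\|_2\qquad\forall\, t\in I,
$$
with a constant $C$ that depends only on $\|u_{sss}(0,\cdot)\|_2$ and $T$.
\end{thm}

The shift $\sigma$ is necessary, by \cite[Theorem 2]{JeSm1}.

\begin{rem}\label{rem:C2}
In our proof the $H^3$ norm serves only to bound $u_{ss}$ uniformly. The conclusion therefore holds, with
$C=C(M,T)$, for any solution $u\in\mathcal{C}(I,\mathcal{C}^2(T^1,S^2))$ such that $|u_{ss}|\le M$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{From Schr\"odinger maps to moving curves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

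The direct energy method loses a derivative: for smooth solutions, the difference $w=v-u$ satisfies
$\frac{d}{dt}\|w\|_2^2=2\int u_s\cdot(w\times w_s)$. The remedy found in \cite{JeSm1} is to regard $v$ as the unit
tangent of a curve $\Gamma$ that moves by binormal curvature,
$$
\Gamma_s=v,\qquad \Gamma_t=v\times v_s .
$$
Over one period this curve advances by the constant vector $\int_{T^1}v$, called its pitch. Since
$\Gamma_t\times\Gamma_s=v_s$, any vector field $X(t,x)$ that is invariant under translation by the pitch formally
satisfies
\begin{equation}\label{eq:formal}
\frac{d}{dt}\int_0^{2\pi}X(t,\Gamma)\cdot v\,ds
=\int_0^{2\pi}\big(X_t-(v\cdot\nabla)\curl X\big)(t,\Gamma)\cdot v\,ds .
\end{equation}
No derivative of $v$ appears on the right. One takes for $X$ an extension of $u$ to a tube around a primitive
$\gamma$ of $u$, whose length decreases quadratically away from $\gamma$. Then $\int(1-X\cdot v)$ is a relative
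energy, and the task is to bound the right-hand side of \eqref{eq:formal} by it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Comments on earlier work}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Identity \eqref{eq:formal} is due to Jerrard \cite{Je} in 2002. The choice of $X$, the relative energy and its
Gronwall estimate are due to Jerrard and Smets \cite{JeSm1}. So are the use of a local projection to cope with
self-intersections, and the use of the algebra $H^{1/2}\cap L^\infty$ to justify \eqref{eq:formal}. We keep this
framework, and prove everything that we need from it.

\smallskip

In \cite{JeSm1}\footnote{Section and statement numbers refer to the arXiv version of May 2011.} the curve $\gamma$
is an exact binormal flow parametrized by arc-length, and it must have the same pitch as $\Gamma$. When the means of
$u$ and $v$ differ, $u$ is therefore replaced by another solution. According to the size of the mean, that solution
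comes from a rotation and a change of period, or from a M\"obius transform of the initial datum selected by the
Poincar\'e--Bohl theorem \cite[Section 7]{JeSm1}. The first option calls for comparison lemmas between curves of
different lengths. The second calls for global existence and for Lipschitz estimates on the flow map. The bound on
the integrand of \eqref{eq:formal} is obtained in \cite[Section 5]{JeSm1} by computing all second derivatives of
$X$, of the projection and of the squared distance, and then matching the resulting terms.

\smallskip

The same pointwise bound gives weak-strong uniqueness for binormal flows of currents in \cite{JeSm2} (see also the
notes \cite{Sm}), and Jerrard and Seis \cite{JeSe} applied it to vortex filaments in Euler flows. In 2026, Eiter,
Lasarzik and \'Sliwi\'nski \cite{EiLaSl} treated the binormal flow in a weaker, energy-variational setting. We know of no
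proof of Theorem \ref{thm:main} other than the original one.

\smallskip

A priori bounds for smooth solutions of \eqref{eq:sm} go back to Sulem, Sulem and Bardos \cite{SuSuBa} and to Zhou,
Guo and Tan \cite{ZhGuTa}; see also \cite[Appendix A]{JeSm1}. The bound that we prove in the appendix is of this
classical kind.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Strategy of the proof and outline}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The simplification comes from two observations.

\smallskip

The first is that $\gamma$ need not be a binormal flow, and $u$ need not be tangent to it. If $m$ is the mean of
$v-u$, we take
$$
\gamma_s=u+m,\qquad \gamma_t=u\times u_s .
$$
This sheared curve has the right pitch and the right period by construction. We project on it along the planes
orthogonal to $u$, rather than to $\gamma_s$. With this choice $m$ enters the error only quadratically, and it is
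enough to add $|m|^2$ to the energy density. The whole reduction to equal means disappears.

\smallskip

The second is that $X$ is normal to a family of planes, so that $\curl X$ is orthogonal to $X$, and hence to the
value $U$ of $u$ at the projected point. Write the integrand of \eqref{eq:formal} as
$$
R\cdot v=R\cdot(v-U)+R\cdot U .
$$
For the first term we only need to know that $R$ is small to first order. In the second, orthogonality moves the
derivative from $\curl X$ to $U$. Thus the second derivatives of $X$ never have to be expanded.

\medskip

The two curves are defined in Section \ref{sect:curves}, and the projection and the field $X$ in Section
\ref{sect:proj}. Section \ref{sect:formula} justifies \eqref{eq:formal}, and Section \ref{sect:key} bounds its
integrand. These are combined in Section \ref{sect:gron}, and Theorem \ref{thm:main} follows in Section
\ref{sect:proof}. The appendix contains the a priori bound on $u$.

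%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two curves with a common pitch}\label{sect:curves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We view functions on $T^1$ as periodic functions on $\R$. For a periodic distribution $f$, let $\bar f$ be its mean
and let $Pf$ be the periodic primitive of $f-\bar f$ with mean zero. Recall that
\begin{equation}\label{eq:sob}
\|f\|_2\le\|f_s\|_2,\qquad \|f\|_\infty^2\le 2\|f\|_2\|f_s\|_2\qquad\text{if } f\in H^1(T^1,\R^3),\ \bar f=0 .
\end{equation}

From now on $u$ and $v$ are as in Theorem \ref{thm:main}. The functions $u_s$, $u_{ss}$ and $u_t=u\times u_{ss}$ are
continuous, and $|u_s|^2=-u\cdot u_{ss}$. By Corollary \ref{cor:M} in the appendix, there is thus $M\ge1$,
depending only on $\|u_{sss}(0,\cdot)\|_2$ and $T$, such that
\begin{equation}\label{eq:M}
|u_s|,\ |u_{ss}|,\ |u_t|\le M\qquad\text{on } I\times T^1 .
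\end{equation}
Constants denoted by $C$, or implicit in $O(\cdot)$, depend only on $M$ and $T$. We set
$$
b:=u\times u_s,\qquad J:=v\times v_s,\qquad d_0:=\|v(0,\cdot)-u(0,\cdot)\|_2,
$$
so that $u_t=b_s$ and $v_t=J_s$. The space $\A:=H^{1/2}(T^1)\cap L^\infty(T^1)$ is an algebra, and $J$ is defined by
$$
\langle J,\psi\rangle:=\langle v_s,\psi\times v\rangle_{H^{-1/2},H^{1/2}} .
$$
In particular $J\in L^\infty(I,H^{-1})$. Hence $v$ has a representative that is Lipschitz from $I$ to $H^{-2}$. This
representative is bounded in $H^{1/2}$ for all times, and by interpolation it is uniformly continuous from $I$ to
$L^2$. The means $\bar u$ and $\bar v$ do not depend on $t$, and
$$
m:=\bar v-\bar u\qquad\text{satisfies}\qquad |m|\le d_0 .
$$

\begin{lem}\label{lem:curves}
The maps
$$
\Gamma:=s\,\bar v+Pv+\int_0^t\bar J,\qquad\quad \gamma:=s\,\bar v+Pu+\int_0^t\bar b
$$
are uniformly continuous on $I\times\R$, and both have pitch $2\pi\bar v$. They satisfy
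$|\Gamma(0,s)-\gamma(0,s)|\le\sqrt2\,d_0$ for all $s$, and
\begin{equation}\label{eq:curves}
\Gamma_s=v,\qquad\Gamma_t=J,\qquad\gamma_s=u+m,\qquad\gamma_t=b .
\end{equation}
In particular $\gamma$ is of class $\mathcal{C}^1$.
\end{lem}

\begin{proof}
By \eqref{eq:sob} we have $\|Pf\|_\infty\le\sqrt2\|f\|_2$. This gives the uniform continuity in $t$ and the bound at
$t=0$. The formulas for $\Gamma_s$ and $\gamma_s$ are immediate, and show that both maps are Lipschitz in $s$.
Finally $(Pv)_t=P(J_s)=J-\bar J$, and likewise $(Pu)_t=b-\bar b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projecting on the sheared curve}\label{sect:proj}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Set $\delta:=1/(12M)$. In Sections \ref{sect:proj} to \ref{sect:gron} we assume that $|m|\le\delta$. Since $\gamma$
may intersect itself, we attach to a point $x$ a parameter $p$ that selects a strand of $\gamma$, and work on the
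open set
$$
\Omega:=\big\{(t,x,p)\in I\times\R^3\times\R\ :\ |x-\gamma(t,p)|<\delta\big\}.
$$

\begin{lem}\label{lem:proj}
For $(t,x,p)\in\Omega$ there is exactly one $\zeta=\zeta(t,x,p)$ such that
\begin{equation}\label{eq:zeta}
|\zeta-p|<2\delta\qquad\text{and}\qquad\big(x-\gamma(t,\zeta)\big)\cdot u(t,\zeta)=0 .
\end{equation}
With $d:=|x-\gamma(t,p)|$, it satisfies $|\zeta-p|\le2d$ and $|x-\gamma(t,\zeta)|\le5d$. Near each point of $\Omega$,
$\zeta$ is a $\mathcal{C}^1$ function of $(t,x)$ alone. Moreover
$\zeta(t,x+2\pi\bar v,p+2\pi)=\zeta(t,x,p)+2\pi$.
\end{lem}

\begin{proof}
Let $g(y):=(\gamma(t,y)-x)\cdot u(t,y)$. Since $|\gamma_s|\le2$, we have $|x-\gamma(t,y)|\le d+2|y-p|$. For
$|y-p|<2\delta$ it follows that
$$
g'(y)=1+m\cdot u(t,y)-\big(x-\gamma(t,y)\big)\cdot u_s(t,y)\ \ge\ 1-\delta-5M\delta\ \ge\ \tfrac12 .
$$
As $|g(p)|\le d<\delta$, this gives existence, uniqueness and the two bounds. The last two assertions follow from the
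implicit function theorem and uniqueness.
\end{proof}

On $\Omega$ we define
$$
U:=u(t,\zeta),\qquad N:=x-\gamma(t,\zeta),\qquad X:=(1-|N|^2)\,U,\qquad Y:=\curl X,
$$
where $\curl$ and $\nabla$ act on $x$. These functions are locally independent of $p$, and invariant under
$(x,p)\mapsto(x+2\pi\bar v,p+2\pi)$. In formulas on $\Omega$, the functions $u_s$, $u_{ss}$, $u_t$ and $b$ are always
evaluated at $(t,\zeta)$. By Lemma \ref{lem:proj} and its proof,
$$
N\cdot U=0,\qquad |N|\le\tfrac12,\qquad\rho:=1+m\cdot U-N\cdot u_s\ge\tfrac12 .
$$

\begin{lem}\label{lem:curl}
On $\Omega$ we have
\begin{equation}\label{eq:curl}
\nabla\zeta=\frac U\rho,\qquad\zeta_t=\frac{N\cdot u_t}\rho,\qquad Y=\lambda\,b+2\,U\times N,
\quad\text{where }\ \lambda:=\frac{1-|N|^2}\rho .
\end{equation}
In particular $Y$ and $\nabla Y$ are continuous, and $Y\cdot U=0$.
\end{lem}

\begin{proof}
The first two formulas come from differentiating $N\cdot U=0$, using \eqref{eq:curves} and $b\cdot U=0$. Next,
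$\nabla|N|^2=2N-2(N\cdot m)\nabla\zeta$, and $\nabla\zeta$ is parallel to $U$. Hence
$$
Y=(1-|N|^2)\,\nabla\zeta\times u_s-\nabla|N|^2\times U=\lambda\,b+2\,U\times N .
$$
The $x$-derivatives of this expression involve no derivative of $u$ beyond $u_{ss}$.
\end{proof}

\begin{defi}\label{def:matching}
Let $K\subset I$ be a compact interval, possibly a point. A matching on $K$ is a continuous function
$\theta:K\times\R\to\R$ such that $\theta(t,s+2\pi)=\theta(t,s)+2\pi$ and
$$
|\Gamma-\gamma(t,\theta)|<\delta,\qquad\big(\Gamma-\gamma(t,\theta)\big)\cdot u(t,\theta)=0\qquad\text{on } K\times\R .
$$
For a matching we set $\Phi(t,s):=(t,\Gamma(t,s),\theta(t,s))\in\Omega$, so that $\zeta(\Phi)=\theta$.
\end{defi}

Lemma \ref{lem:proj} immediately yields

\begin{cor}\label{cor:matching}
Let $p:\R\to\R$ be continuous, with $p(s+2\pi)=p(s)+2\pi$. If $|\Gamma(t,s)-\gamma(t,p(s))|<\delta/5$ on
$K\times\R$, then $\zeta(t,\Gamma(t,s),p(s))$ is a matching on $K$.
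\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The integral formula along the rough curve}\label{sect:formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following version of \eqref{eq:formal} corresponds to \cite[Proposition 1]{JeSm1}. A mollification in $s$ alone
is enough to prove it.

\begin{prop}\label{prop:formula}
If $\theta$ is a matching on $K$ and $0,\tau\in K$, then
$$
\bigg[\int_0^{2\pi}X(\Phi)\cdot v\,ds\bigg]_{t=0}^{t=\tau}
=\int_0^\tau\!\!\int_0^{2\pi}\big(X_t-(v\cdot\nabla)Y\big)(\Phi)\cdot v\,ds\,dt .
$$
\end{prop}

\begin{proof}
{\bf Step 1: The mollified curve.} Let $f^\eps$ denote the convolution of $f$ in $s$ with an even, smooth,
compactly supported mollifier. Then $\Gamma^\eps$ and $v^\eps$ are Lipschitz in $(t,s)$, with
$\Gamma^\eps_s=v^\eps$, $\Gamma^\eps_t=J^\eps$ and $v^\eps_t=J^\eps_s$. The maps
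$\Phi_\eps:=(t,\Gamma^\eps,\theta)$ converge uniformly to $\Phi$, so for small $\eps$ they send $K\times[0,2\pi]$
into a fixed compact subset of $\Omega$. Since $X$ is locally independent of $p$, the periodic function
$X(\Phi_\eps)$ is Lipschitz and $\theta$ does not contribute to its derivatives. Almost everywhere we obtain
\begin{equation}\label{eq:moll}
\big(X(\Phi_\eps)\cdot v^\eps\big)_t-\big(X(\Phi_\eps)\cdot J^\eps\big)_s
=X_t(\Phi_\eps)\cdot v^\eps+Y(\Phi_\eps)\cdot(J^\eps\times v^\eps).
\end{equation}
Integrate in $s$ over a period, and in $t$ from $0$ to $\tau$. The second term on the left drops out. The first term on
each side passes to the limit by dominated convergence.

\medskip

\noindent{\bf Step 2: The last term.} Fix $t$. Say that $f_\eps\to f$ \emph{boundedly} if $f_\eps\to f$ in $L^2$
and $f_\eps$ is bounded in $\A$. This property is preserved by products and by the operation
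$f_\eps\mapsto(f_\eps)^\eps$, and it implies weak convergence in $H^{1/2}$. We first note that
\begin{equation}\label{eq:tangent}
\langle v_s,gv\rangle=0\qquad\text{for every scalar } g\in\A .
\end{equation}
Indeed, for smooth $g$ the left-hand side is the limit of
$\int g\,v^\eps_s\cdot v^\eps=-\frac12\int g_s|v^\eps|^2$, which tends to $0$ because $|v|=1$. The general case
follows since $g^\eps v\to gv$ boundedly.

The functions $\phi_\eps:=Y(\Phi_\eps)$ are Lipschitz in $s$, uniformly in $\eps$ and $t$, and they converge
uniformly to $\phi:=Y(\Phi)$. Hence $(v^\eps\times\phi_\eps)^\eps\times v$ converges boundedly to
$(v\times\phi)\times v=\phi-(\phi\cdot v)v$. By the definition of $J$ and \eqref{eq:tangent},
$$
\int_0^{2\pi}\phi_\eps\cdot(J^\eps\times v^\eps)\,ds
=\big\langle v_s,(v^\eps\times\phi_\eps)^\eps\times v\big\rangle
\ \longrightarrow\ \langle v_s,\phi\rangle=-\int_0^{2\pi}\phi_s\cdot v\,ds ,
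$$
and $\phi_s=((v\cdot\nabla)Y)(\Phi)$. These pairings are bounded uniformly in $\eps$ and $t$, so dominated
convergence in $t$ finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The pointwise estimate}\label{sect:key}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $m=0$, the second inequality below is, up to constants, the estimate of \cite[Proposition 2]{JeSm1}.

\begin{prop}\label{prop:key}
Let $V\in S^2$, let a prime denote the derivative $V\cdot\nabla$, and set
$e:=\big(|V-U|^2+|N|^2+|m|^2\big)^{1/2}$. Then on $\Omega$
\begin{align}
|\zeta'-1|+|N'|&\le Ce,\label{eq:first}\\
\big|(X_t-Y')\cdot V\big|&\le Ce^2.\label{eq:second}
\end{align}
\end{prop}

\begin{proof}
We use \eqref{eq:M}, \eqref{eq:curl}, $\rho\ge\frac12$ and $e\le3$ throughout. Starting from $\rho=1+O(e)$, we find
in turn
\begin{gather*}
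\zeta'=\frac{V\cdot U}\rho=1+O(e),\qquad N'=V-\zeta'(U+m)=O(e),\\
\rho'=\zeta'\,(m\cdot u_s-N\cdot u_{ss})-N'\cdot u_s=O(e).
\end{gather*}
This proves \eqref{eq:first}, and shows that $\lambda=1+O(e)$ and $\lambda'=O(e)$. Since $b_s=u_t$ and
$\zeta_t=O(e)$, we get
\begin{align*}
Y'&=\lambda\zeta'\,u_t+\lambda'\,b+2\zeta'\,u_s\times N+2\,U\times N'=u_t+O(e),\\
X_t&=(1-|N|^2)(u_t+\zeta_t\,u_s)+2\,(N\cdot b+\zeta_t\,N\cdot m)\,U=u_t+O(e).
\end{align*}
The components along $U$ are needed to one more order. As $u_t$ and $u_s$ are orthogonal to $U$, the last line gives
$$
X_t\cdot U=2N\cdot b+O(e^2).
$$
Differentiating $Y\cdot U=0$ and using $b\cdot u_s=0$ gives
$$
Y'\cdot U=-\zeta'\,Y\cdot u_s=-2\zeta'\,(U\times N)\cdot u_s=2\zeta'\,N\cdot b=2N\cdot b+O(e^2).
$$
Thus $R:=X_t-Y'$ satisfies $R=O(e)$ and $R\cdot U=O(e^2)$, whence $R\cdot V=R\cdot(V-U)+R\cdot U=O(e^2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
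\section{A Gronwall estimate for the relative energy}\label{sect:gron}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\theta$ be a matching on an interval $K$ containing $0$. From here on $U$, $N$ and $X$ are evaluated along
$\Phi$, so that $U=u(t,\theta)$ and $N=\Gamma-\gamma(t,\theta)$. We set
$$
E(t):=\int_0^{2\pi}\big(|v-U|^2+|N|^2+|m|^2\big)\,ds .
$$

\begin{prop}\label{prop:gron}
For every $t\in K$,
$$
\|N(t,\cdot)\|_\infty+\|v(t,\cdot)-u(t,\cdot+\theta(t,0))\|_2\le C\,E(0)^{1/2}.
$$
\end{prop}

\begin{proof}
Since $v$ and $U$ are unit vectors,
$$
1-X\cdot v=|N|^2+\tfrac12(1-|N|^2)\,|v-U|^2 .
$$
Hence $F(t):=\int_0^{2\pi}(1-X\cdot v+|m|^2)\,ds$ satisfies $\frac14E\le F\le E$. Proposition \ref{prop:formula}
and \eqref{eq:second}, with $V=v(t,s)$, give $|F(t)-F(0)|\le C\,|\int_0^tE|$. By Gronwall's lemma,
$E(t)\le CE(0)$ on $K$.

Now fix $t$. The functions $\theta=\zeta(\Phi)$ and $N$ are Lipschitz in $s$, and their derivatives are $\zeta'$ and
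$N'$ for $V=v(t,s)$. By \eqref{eq:first}, $\|\theta_s-1\|_2+\|N_s\|_2\le CE(t)^{1/2}$. Since $\theta-s$ and $N$ are
periodic and $\|N\|_2\le E(t)^{1/2}$, it follows that
$$
\|N\|_\infty+\sup_s|\theta(t,s)-s-\theta(t,0)|\le CE(t)^{1/2}.
$$
It remains to observe that $|v-u(t,s+\theta(t,0))|\le|v-U|+M|\theta-s-\theta(t,0)|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We may assume that $d_0\le c$, where $c=c(M,T)\in(0,\delta/10]$ is chosen below. Otherwise $\sigma\equiv0$ works,
because $\|v(t,\cdot)-u(t,\cdot)\|_2\le\sqrt{8\pi}\le\sqrt{8\pi}\,d_0/c$. In particular $|m|\le\delta$.

\medskip

\noindent{\bf Step 1: The initial time.} By Lemma \ref{lem:curves},
$|\Gamma(0,s)-\gamma(0,s)|\le\sqrt2\,d_0<\delta/5$. Corollary \ref{cor:matching} with $p(s)=s$ gives a matching
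$\theta(0,\cdot)$ on $\{0\}$. By Lemma \ref{lem:proj} it satisfies $|\theta(0,s)-s|+|N(0,s)|\le Cd_0$. Then also
$|U(0,s)-u(0,s)|\le Cd_0$, and so $E(0)\le Cd_0^2$. By Proposition \ref{prop:gron} there is $C_1=C_1(M,T)$ such that
any matching which extends $\theta(0,\cdot)$ to an interval $K$ obeys
\begin{equation}\label{eq:final}
\|N(t,\cdot)\|_\infty+\|v(t,\cdot)-u(t,\cdot+\theta(t,0))\|_2\le C_1d_0\qquad\forall\,t\in K .
\end{equation}
We choose $c$ so that $C_1c\le\delta/10$.

\medskip

\noindent{\bf Step 2: Continuation.} By uniform continuity there is $h>0$ such that $\Gamma$ and $\gamma$ each move
by less than $\delta/20$, uniformly in $s$, during any time interval of length $h$. Suppose that $\theta$ has been
extended to a matching on $K$, and let $\tau$ be an endpoint of $K$. By \eqref{eq:final} we have
$|N(\tau,\cdot)|\le\delta/10$, and therefore
$$
|\Gamma(t,s)-\gamma(t,\theta(\tau,s))|<\delta/5\qquad\text{for } t\in I,\ |t-\tau|\le h .
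$$
Corollary \ref{cor:matching} with $p=\theta(\tau,\cdot)$ gives a matching on every compact subinterval of
$I\cap[\tau-h,\tau+h]$. At time $\tau$ it equals $\theta(\tau,\cdot)$, so it continues $\theta$ beyond $\tau$.

After finitely many such steps in each direction, $\theta$ is defined on $I\times\R$ and is a matching on every
compact subinterval of $I$. The number of steps may depend on $v$, but the constant in \eqref{eq:final} does not.
The theorem follows with $\sigma(t):=\theta(t,0)$ modulo $2\pi$. \qed

\appendix
\numberwithin{lem}{section}
\numberwithin{cor}{section}
\numberwithin{equation}{section}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the a priori bound in $H^3$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $u\in\mathcal{C}(I,H^3(T^1,S^2))$ solve \eqref{eq:sm}. The two statements below are classical in substance. We
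prove them directly at this regularity, so that no existence or uniqueness theorem is needed.

\begin{lem}\label{lem:energy}
The integrals $\int|u_s|^2$ and $\int\big(|u_{ss}|^2-\frac54|u_s|^4\big)$ do not depend on $t$, and
$$
\Big|\frac d{dt}\|u_{ts}\|_2^2\Big|\le20\,\|u_{ss}\|_2^2\,\|u_{ts}\|_2^2 .
$$
\end{lem}

\begin{cor}\label{cor:M}
On $I\times T^1$, $|u_{ss}|$ is bounded by a constant that depends only on $\|u_{sss}(0,\cdot)\|_2$ and $T$.
\end{cor}

\noindent{\bf Proof of Lemma \ref{lem:energy}.}
Let $z:=u_t=u\times u_{ss}\in\mathcal{C}(I,H^1)$. Since $z\cdot u_{ss}=0$, the first integral is constant. Put
$\tilde u:=u(\cdot+h,\cdot)$. The difference quotient $q:=(\tilde u-u)/h$ is continuous in time with values in
$H^3$, is $\mathcal{C}^1$ with values in $H^1$, and solves $q_t=q\times\tilde u_{ss}+u\times q_{ss}$. Testing with
$q$ and with $-q_{ss}$, and integrating by parts, we find
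$$
\frac d{dt}\|q\|_2^2=-2\int(q\times u_s)\cdot q_s,\qquad
\frac d{dt}\|q_s\|_2^2=2\int(q\times\tilde u_{sss})\cdot q_s .
$$
As $h\to0$, $q\to z$ in $H^1$ and $\tilde u\to u$ in $H^3$, locally uniformly in time. Hence
\begin{equation}\label{eq:two}
\frac d{dt}\|z\|_2^2=-2\int(z\times u_s)\cdot z_s,\qquad
\frac d{dt}\|z_s\|_2^2=2\int(z\times u_{sss})\cdot z_s .
\end{equation}
The constraint $|u|=1$ gives
\begin{equation}\label{eq:alg}
u\cdot z_s=-u_s\cdot z,\qquad z\times u_s=-(u_s\cdot u_{ss})\,u,\qquad u_{ss}=z\times u-|u_s|^2u .
\end{equation}
The first identity in \eqref{eq:two} therefore becomes
$$
\frac d{dt}\|z\|_2^2=-\int\big(|u_s|^2\big)_s\,u_s\cdot z=\int|u_s|^2\,u_s\cdot z_s=\frac14\frac d{dt}\int|u_s|^4 .
$$
Since $|u_{ss}|^2=|z|^2+|u_s|^4$, the second integral is constant as well.

Differentiating the last identity in \eqref{eq:alg}, we get
\begin{equation}\label{eq:usss}
u_{sss}=z_s\times u+r,\qquad r:=-3(u_s\cdot u_{ss})u-|u_s|^2u_s,\qquad|r|\le4|u_s||u_{ss}| .
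\end{equation}
Also $z\times(z_s\times u)=-(z\cdot z_s)u$, whose scalar product with $z_s$ is $(z\cdot z_s)(u_s\cdot z)$. As
$|z|\le|u_{ss}|$, it follows that
$$
|(z\times u_{sss})\cdot z_s|\le5\,|u_s|\,|z|\,|u_{ss}|\,|z_s| .
$$
Both $u_s$ and $z$ have mean zero, so $\|u_s\|_\infty\|z\|_\infty\le2\|u_{ss}\|_2\|z_s\|_2$ by \eqref{eq:sob}. The
second identity in \eqref{eq:two} now gives the stated inequality. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{cor:M}.}
By \eqref{eq:sob}, $\|u_{sss}(0,\cdot)\|_2$ controls $\|u_s\|_2$, $\|u_{ss}\|_2$ and $\|u_{ts}\|_2$ at time $0$. The
two conservation laws and \eqref{eq:sob} give
$$
\|u_{ss}(t,\cdot)\|_2^2\le\|u_{ss}(0,\cdot)\|_2^2+\tfrac52\,\|u_s(0,\cdot)\|_2^3\,\|u_{ss}(t,\cdot)\|_2 ,
$$
which bounds $\|u_{ss}\|_2$ on $I$. Lemma \ref{lem:energy} and Gronwall's lemma then bound $\|u_{ts}\|_2$. Finally,
\eqref{eq:usss} and \eqref{eq:sob} bound $\|u_{sss}\|_2$, and hence $\|u_{ss}\|_\infty$. \qed

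\end{document}
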